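\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\K{\mathbb K}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cL{\mathcal L}
\def\ep{\varepsilon}
\def\Sub{{\rm Sub}}
\def\GL{{\rm GL}}
\def\End{{\rm End}}
\def\ket#1{|#1\rangle}
\def\sp#1{\langle #1\rangle}

\begin{document}
\title{Dual polar graphs, integral Schur--Weyl duality, and decomposition numbers in cross characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a dual polar graph over a field of characteristic $p$, with adjacency matrix $A$ and group of similarities $G$. We prove that every matrix over $\Z[1/p]$ that commutes with $A$ is a $\Z[1/p]$-linear combination of the permutation matrices of $G$, with one exception: this fails for the odd-dimensional unitary groups, exactly at the primes dividing $q+1$. We then find the composition factors of the standard module of $\Gamma$ in every characteristic $\ell\neq p$, together with their multiplicities in each eigenspace. The result covers all six families, all diameters, and all such primes, including $\ell=2$ and the exceptional ones. The multiplicities are given by a product formula, which comes from tilting modules for quantum $\mathfrak{sl}_2$. Outside the exceptional case we also show that, for a given family and diameter, the submodule lattice depends on the field only through a congruence class modulo $\ell$.
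\end{abstract}

\section{Introduction}

The standard module of a dual polar graph carries an action of a finite classical group. By the work of Worawannotai \cite{W} it also carries an action of $U_q(\mathfrak{sl}_2)$, in terms of which the adjacency matrix takes a simple form. Over $\mathbb C$ the eigenspaces of the graph are irreducible modules for the classical group. Modulo a prime they usually are not. Our goal is to decompose them in every cross characteristic, using an integral form of the quantum group action.

We first fix notation. Let $b$ be a power of a prime $p$. Let $U$ be a vector space over $\mathbb F_b$ with a nondegenerate form of Witt index $n\geq 1$, of one of the types below \cite[Section~9.4]{BCN}. In the last two columns $b=q^2$.
\begin{center}
\begin{tabular}{c|cccccc}
type & $C_n(b)$ & $B_n(b)$, $b$ odd & $D_n(b)$ & $^2D_{n+1}(b)$ & $^2A_{2n}(q)$ & $^2A_{2n-1}(q)$\\ \hline
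$s$ & $b$ & $b$ & $1$ & $b^2$ & $q^3$ & $q$\\
$\tau$ & $2$ & $1$ & $0$ & $2$ & $2$ & $1$
\end{tabular}
\end{center}
For even $b$ we identify $B_n(b)$ with $C_n(b)$, since they have the same geometry and group. A subspace is \emph{isotropic} if the form vanishes on it. A maximal isotropic subspace is a \emph{generator}. The dual polar graph $\Gamma$ has the set $X$ of generators as its vertex set, two of them being adjacent when they meet in dimension $n-1$. Its adjacency matrix $A$ has the eigenvalues
\[
\theta_j=s[n-j]-[j]\qquad(0\leq j\leq n),\qquad\mbox{where } [m]=\frac{b^m-1}{b-1}.
\]
Let $G$ be the group of similarities of $U$. It acts distance-transitively, so the eigenspaces $V_0,\ldots,V_n\subseteq\mathbb QX$ are absolutely irreducible and pairwise nonisomorphic.

Fix a prime $\ell\neq p$. Let $\K$ be the algebraic closure of $\mathbb F_\ell$, and let $e\geq1$ be the multiplicative order of $b$ modulo $\ell$. For a simple $\K G$-module $M$, write $[V_j:M]$ for its multiplicity in a reduction of $V_j$ modulo $\ell$. Call $\ell$ \emph{exceptional} if $\Gamma$ has type $^2A_{2n}(q)$ and $\ell$ divides $q+1$.

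Our first main result is an integral double centralizer theorem.

\begin{theorem}\label{thm:dual}
The permutation matrices of $G$ span the centralizer of $A$ in ${\rm Mat}_X(\Z_{(\ell)})$ if and only if $\ell$ is not exceptional. In particular, for every type other than $^2A_{2n}(q)$, they span the centralizer of $A$ in ${\rm Mat}_X(\Z[1/p])$.
\end{theorem}

To state the decomposition numbers we need two definitions.

\begin{definition}\label{def:walls}
For $h\in\Z$ put $c_h=sb^n+b^h$. Call $h$ a \emph{wall} if $c_h\equiv0\pmod\ell$. The walls, if there are any, form a residue class modulo $e$. An interval $[i,j]$ of integers is \emph{admissible} if $i=j$ or $i+j$ is a wall. Let $\cI_t$ be the set of admissible intervals $[i,j]\subseteq[t,n]$ such that no wall different from $i+j$ lies between $n+t$ and $i+j$, inclusive. Put $\cI=\cI_0\cup\cdots\cup\cI_\tau$.
\end{definition}

\begin{definition}\label{def:poly}
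For $k\geq0$ write $k+1=\sum_{u=0}^wa_u\ell^u$ with $0\leq a_u<\ell$ and $a_w\neq0$. Put
\[
T_k(z)=(1+z+\cdots+z^{a_w\ell^w-1})\prod_{u<w,\ a_u\neq0}(1+z^{a_u\ell^u}).
\]
For an admissible interval $I=[i,j]$ write $j-i=ek+r$ with $0\leq r<e$, and put
\[
d_I(z)=\begin{cases}z^i\,T_k(z^e)&\mbox{if } r=0,\\ z^i(1+z^r)\,T_k(z^e)&\mbox{if } r>0.\end{cases}
\]
\end{definition}

The next two theorems together form our second main result.

\begin{theorem}\label{thm:dec}
There are pairwise nonisomorphic simple $\K G$-modules $M_I$ $(I\in\cI)$ such that
\[
\sum_{j=0}^n[V_j:M_I]\,z^j=d_I(z).
\]
If $\ell$ is not exceptional, these are all the composition factors of $\K X$.
\end{theorem}

\begin{theorem}\label{thm:exc}
Let $\ell$ be exceptional. Put $\nu=1$ if $\ell=2$ and $q\equiv1\pmod4$, and $\nu=2$ otherwise. The composition factors of $\K X$ other than the $M_I$ are pairwise nonisomorphic modules $M'_I$ $(I\in\cI_1)$, and $\sum_j[V_j:M'_I]\,z^j=\nu\,d_I(z)$.
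\end{theorem}

Our third main result concerns submodules.

\begin{theorem}\label{thm:lat}
Let $\ell$ be nonexceptional. Up to isomorphism, the lattice of $\K G$-submodules of $\K X$ depends only on $\ell$, the type, $n$, and the residues of $b$ and $s$ modulo $\ell$.
\end{theorem}

We also obtain the dimensions of the composition factors, except for $^2D_{n+1}(b)$ with $\ell\mid b+1$ and for exceptional $\ell$. In those two cases we give the decomposition numbers but no dimension formula.

We comment on earlier work. For the Grassmann graphs, the analogue of Theorem \ref{thm:dec} is the theorem of James on two-part partitions \cite{James}. The corresponding duality belongs to the theory of $q$-Schur algebras \cite{DJ,Tak}. For classical groups, Gruber and Hiss \cite{GH} treat the linear primes, for which there are no walls. At the other primes much less is known; see Dudas and Norton \cite{DN}, who treat blocks of small $\mathfrak{sl}_2$-weight. The case $n=1$ of our problem is settled in \cite{Geck,Hiss,Mor,OW}, and we use those results for $^2A_2(q)$. For $n=2$ most types are covered by the work on rank 3 permutation modules \cite{LST,ST}.

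The composition factors with a vector fixed by a Borel subgroup are governed by the blob algebra \cite{MS}. For nondegenerate parameters its decomposition numbers were found by Cox, Graham and Martin \cite{CGM}; see also \cite{LP}. So in that range the polynomials $d_I$ are not new as multiplicities for a Hecke algebra. Those results do not detect the other composition factors, and our results need no restriction on the parameters.

Several of our tools have precedents. Section 3 combines the bidiagonal form of $A$ in \cite{W} with the semilattice filtration of Delsarte \cite{Del}. The reduction to subspace lattices appears over $\mathbb C$ in \cite{BCV}. Divided powers are used as intertwiners in \cite{PS}. Lemma \ref{lem:exchange} is a finite instance of root exchange \cite{GRS}.

The plan is as follows. Section 2 contains preliminaries. In Sections 3--5 we decompose the action of $A$ on certain lattices attached to subspace lattices. In Sections 6 and 7 we construct all maps between these lattices from elements of $G$. In Section 8 we show that these lattices detect all composition factors when $\ell$ is not exceptional. The main theorems are proved in Sections 9 and 10. Section 11 treats dimensions and examples.

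\section{Preliminaries}

Let $\cO$ be the ring of Witt vectors of $\K$. It contains the roots of unity of $p$-power order. For a finite set $\Omega$ we view $\cO\Omega$ as the module of functions on $\Omega$, and identify each element of $\Omega$ with its characteristic function. For a $p$-group $Q$ with a linear character $\psi$ put
\[
\ep(Q,\psi)=|Q|^{-1}\sum_{g\in Q}\psi(g)^{-1}g,\qquad \ep(Q)=\ep(Q,1).
\]
An \emph{$A$-lattice} is a free $\cO$-module of finite rank with a distinguished endomorphism, denoted $A$. The Krull--Schmidt theorem holds for $A$-lattices. Let $\cA$ be the image of $\cO G$ in $\cE=\End_A(\cO X)$.

Let $R\subseteq U$ be isotropic, and let $\Sub(R)$ be its set of subspaces. Let $N_R$ be the unipotent radical of its stabilizer. Write $X_R$ and $G_R$ for the generators and the similarity group of $R^\perp/R$; here Witt index $0$ is allowed. For $x\in X$ put $\pi_R(x)=((x\cap R^\perp)+R)/R\in X_R$.

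\begin{lemma}\label{lem:hc}
The map $x\mapsto(\pi_R(x),x\cap R)$ induces an isomorphism of $G_R\times\GL(R)$-modules
\[
(\cO X)^{N_R}\cong\cO X_R\otimes\cO\Sub(R).
\]
\end{lemma}

\begin{proof}
Write $U=(R\oplus R')\perp U_0$ with $R'$ isotropic. A pair $(x_0,S)$ is the image of the generator $x=S+x_0+(R'\cap S^\perp)$. The stabilizer of the pair in the Levi subgroup fixes $x$. By Witt's theorem any other preimage is conjugate to $x$ under the stabilizer of $R$, and hence under $N_R$.
\end{proof}

Similarly, let $H\subseteq R$. The functions on $\Sub(R)$ fixed by the unipotent radical of the stabilizer of $H$ in $\GL(R)$ form
\begin{equation}\label{eq:glhc}
\cO\Sub(R/H)\otimes\cO\Sub(H).
\end{equation}
These identifications can be made in stages along a flag. For a space of dimension one, we write $\ket0$ for the zero subspace and $\ket1$ for the whole space.

\section{The lattices $\cL(i,j)$ and $\Lambda(i,j)$}

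Define $\theta_j$ for all $j\in\Z$ by the formula in Section 1. For $i<j$ we have
\begin{equation}\label{eq:diff}
\theta_i-\theta_j=b^{-j}[j-i]\,c_{i+j}\neq0.
\end{equation}

\begin{definition}
Let $i\leq j$, and let $R$ be a vector space over $\mathbb F_b$ of dimension $j-i$. The \emph{lowering map} $L$ sends a subspace of $R$ to the sum of its hyperplanes. Let $\cL(i,j)$ be $\cO\Sub(R)$ with
\[
AS=\theta_{i+\dim S}\,S+LS\qquad(S\in\Sub(R)).
\]
Let $N$ be the unitriangular subgroup of $\GL(R)$ for a complete flag, and put $\Lambda(i,j)=\cL(i,j)^N$.
\end{definition}

By (\ref{eq:glhc}), the lattice $\Lambda(i,j)$ has a basis of words $\ket{a_1\cdots a_{j-i}}$ in the letters $0,1$. The first letter belongs to the top quotient of the flag. The eigenvalue $\theta_h$ has multiplicity $\binom{j-i}{h-i}$. For a hyperplane $H$ of $R$ and $S\subseteq H$, a direct count gives
\begin{equation}\label{eq:cop}
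L(\ket0\otimes S)=\ket0\otimes LS,\qquad
L(\ket1\otimes S)=\ket1\otimes LS+b^{\dim H/S}\,\ket0\otimes S.
\end{equation}

\begin{lemma}\label{lem:model}
Let $R\subseteq U$ be isotropic. Let $0\neq u\in\cO X_R$ lie in the $a$th eigenspace of the dual polar graph on $X_R$. Then $u\otimes\cO\Sub(R)$ is $A$-invariant. It is isomorphic to $\cL(a,a+\dim R)$, compatibly with $\GL(R)$.
\end{lemma}

\begin{proof}
For isotropic $Y$ let $\widehat Y$ be the sum of the generators containing $Y$. Counting neighbours gives
\begin{equation}\label{eq:semi}
A\widehat Y=\theta_{\dim Y}\widehat Y+\sum\widehat{Y'},
\end{equation}
where $Y'$ runs over the hyperplanes of $Y$. Hence the $\widehat Y$ with $\dim Y=a$ span the sum of the eigenspaces numbered $0,\ldots,a$.

Apply this to $X_R$. By Schur's lemma $u=\sum\gamma(Y)\widehat Y$, summed over the isotropic $a$-spaces of $R^\perp/R$, where $\gamma(Y)$ is a fixed rational multiple of the inner product of $u$ and $\widehat Y$. Since $u$ is orthogonal to the earlier eigenspaces, $\gamma$ sums to zero over the $a$-spaces containing any given $(a-1)$-space.

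For $S\subseteq R$ put $u_S=\sum\gamma((Y+R)/R)\,\widehat Y$. Here $Y$ runs over the isotropic subspaces of $R^\perp$ with $Y\cap R=S$ and $\dim Y=a+\dim S$. Then $u_S(x)=0$ if $S\not\subseteq x$, and otherwise
\[
u_S(x)=b^{a\dim((x\cap R)/S)}\,u(\pi_R(x)).
\]
So the $u_S$ form a basis of $u\otimes\cO\Sub(R)$.

Now apply (\ref{eq:semi}) to $u_S$. A term $\widehat{Y'}$ with $S\subseteq Y'$ has coefficient zero, because each isotropic $a$-space above $(Y'+R)/R$ comes from exactly $|R/S|$ spaces $Y$. If $S\not\subseteq Y'$, then $Y=Y'+S$ and $Y'\cap R$ is a hyperplane of $S$. Thus $Au_S=\theta_{a+\dim S}u_S+\sum u_{S'}$, summed over the hyperplanes $S'$ of $S$.
\end{proof}

The next two lemmas explain the role of the walls.

\begin{lemma}\label{lem:split}
If $i<j$ and $i+j$ is not a wall, then $\Lambda(i,j)\cong\Lambda(i,j-1)\oplus\Lambda(i+1,j)$.
\end{lemma}

\begin{proof}
Let $H$ be the hyperplane in the flag, and put $m=\dim H$. Let $A'$ and $A''$ be the operators of $\cL(i,j-1)$ and $\cL(i+1,j)$ on $\cO\Sub(H)$. On $k$-spaces we have $LL^T-L^TL=[m-k]-[k]$. Put
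\[
\Xi=-b^jc_{i+j}^{-1}\bigl(1+(b-1)b^iL^T\bigr).
\]
On $k$-spaces, $\Xi A''-A'\Xi$ acts as
\[
b^jc_{i+j}^{-1}\bigl(\theta_{i+k}-\theta_{i+k+1}+b^i(b^{m-k}-b^k)\bigr)=b^{m-k}.
\]
By (\ref{eq:cop}), the vectors $\ket0\otimes f$ and the vectors $\ket1\otimes f+\ket0\otimes\Xi f$ form complementary invariant sublattices, on which $A$ acts as $A'$ and $A''$. Since $\Xi$ commutes with $\GL(H)$, we may pass to $N$-fixed vectors.
\end{proof}

Give a subspace $S\in\cL(i,j)$ the degree $i+\dim S$. Let $F_h$ be the part of $\Lambda(i,j)$ of degree at most $h$. It consists of the lattice vectors in the sum of the eigenspaces for $\theta_i,\ldots,\theta_h$. So each $\Phi\in\End_A\Lambda(i,j)$ preserves $F_h$, and induces a map $\Phi_h$ on the degree $h$ part $F_h/F_{h-1}$. The divided power $L^{(a)}=L^a/([1][2]\cdots[a])$ is defined over $\cO$: it sends $S$ to the sum of its subspaces of codimension $a$.

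\begin{lemma}\label{lem:screen}
If $a\geq1$ and $2h-a$ is a wall, then $\Phi_{h-a}L^{(a)}\equiv L^{(a)}\Phi_h\pmod\ell$.
\end{lemma}

\begin{proof}
The operator $\prod_{u=0}^{a-1}(A-\theta_{h-u})$ induces a map $F_h\to F_{h-a}/F_{h-a-1}$ that intertwines the actions of $\Phi$ and kills $F_{h-a-1}$. For $0\leq k\leq a$, it sends a vector $f$ of degree $h-k$ to
\[
\prod_{u<k}(\theta_{h-a}-\theta_{h-u})\,L^{a-k}f
=[1]\cdots[a]\prod_{u<k}\bigl(b^{u-h}c_{2h-a-u}\bigr)\,L^{(a-k)}f .
\]
So we may divide this map by $[1]\cdots[a]$. Modulo $\ell$ the result kills $F_{h-1}$ and equals $L^{(a)}$ in degree $h$.
\end{proof}

\section{The action of $\GL(R)$}

Let $\mu$ be a composition of $\dim R$ with parts $1$ and $2$. Group the successive quotients of the flag according to $\mu$. Let $\psi_\mu$ be a linear character of $N$ that is nontrivial on the simple root group inside each part $2$, and trivial on the other simple root groups. All such characters are conjugate.

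In dimension two, the image of $\ep(N,\psi_{(2)})$ on $\cO\Sub(R)$ is spanned by one function $\xi$. It is supported on the $b$ points moved by $N$, its nonzero values are roots of unity, and its sum is zero. By (\ref{eq:glhc}), the image of $\ep(N,\psi_\mu)$ in general is a tensor product. It has a factor $\cO\ket0+\cO\ket1$ for each part $1$ and a factor $\cO\xi$ for each part $2$.

\begin{lemma}\label{lem:cup}
Elements of $\cO\GL_2(b)$ induce the following maps.
\begin{align*}
\mbox{cup:}&\quad\xi\mapsto b\ket{01}-\ket{10},\\
\mbox{cap:}&\quad\ket{01}\mapsto\xi,\quad\ket{10}\mapsto-\xi,\quad\ket{00},\ket{11}\mapsto0.
\end{align*}
\end{lemma}

\begin{proof}
Here $\ket{01}$ is the point fixed by $N$, and $\ket{10}$ is the sum of the other points. Choose $g$ that moves the fixed point. Up to units, the two maps are $\ep(N)g$ and $\ep(N,\psi_{(2)})g$.
\end{proof}

A cup followed by an overlapping cap sends $\xi\otimes\ket a$ to a unit multiple of $\ket a\otimes\xi$. There is a similar map in the other direction. Thus the parts $2$ can be moved freely, at the cost of rescaling basis words by units.

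\begin{lemma}\label{lem:gl}
{\rm (i)} If $\mu$ has $a$ parts equal to $2$, then $\ep(N,\psi_\mu)\cL(i,j)\cong\Lambda(i+a,j-a)$.

{\rm (ii)} Each nonzero subquotient of the $\GL(R)$-module $\K\Sub(R)$ contains some $\psi_\mu$.

{\rm (iii)} The indecomposable summands of $\cL(i,j)$ are those of the lattices $\Lambda(i+a,j-a)$ with $0\leq 2a\leq j-i$.
\end{lemma}

\begin{proof}
(i) Move the parts $2$ to the end. Since $\xi$ has sum zero, counting gives $L(f\otimes\xi)=b\,Lf\otimes\xi$. Each factor $\xi$ raises the degree by one, and the factor $b$ is removed by rescaling each degree.

(ii) Every nonzero $\K\GL(R)$-module contains a linear character of $N$. This is the usual Gelfand--Graev argument, valid in every cross characteristic \cite{James}. Every $N$-orbit on $\Sub(R)$ contains a coordinate subspace, and of two adjacent simple root groups at least one fixes that subspace. So the character cannot be nontrivial on two adjacent simple root groups.

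(iii) By (ii) the idempotents $\ep(N,\psi_\mu)$ generate the unit ideal in the image of $\cO\GL(R)$. Hence $\cL(i,j)$ is a summand of a direct sum of copies of their images. Now use (i).
\end{proof}

\section{The indecomposable lattices $P_I$}

The eigenvalues $\theta_i$ and $\theta_j$ have multiplicity one in $\Lambda(i,j)$. Let $P^-(i,j)$ and $P^+(i,j)$, respectively, be the indecomposable summands in which they occur. If $i<j$ and $i+j$ is not a wall, Lemma \ref{lem:split} gives
\begin{equation}\label{eq:move}
P^+(i,j)\cong P^+(i+1,j),\qquad P^-(i,j)\cong P^-(i,j-1).
\end{equation}

We recall some facts about tilting modules. Let $\Lambda=\Lambda(j-m,j)$. The algebra $\ep(N)\cO\GL(R)\ep(N)$ acts on $\Lambda$ through the Hecke algebra of $S_m$ with parameter $b$. It preserves the degree and commutes with $L$. This is the usual tensor space for quantum $\GL_2$, and (\ref{eq:cop}) is the coproduct formula for the lowering generator. By \cite{DPS}, the Hecke algebra maps onto the endomorphism algebra of the quantum group module $\K\otimes\Lambda$.

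Suppose $m=ek+e-1$. By \cite[Section~3.4]{Don2}, the indecomposable summand of $\K\otimes\Lambda$ containing the top degree is
\begin{equation}\label{eq:donkin}
{\rm St}\otimes T(k)^{\rm Fr}.
\end{equation}
Here ${\rm St}$ is the simple Weyl module of dimension $e$, and $T(k)$ is the indecomposable tilting module of ${\rm SL}_2(\K)$ with highest weight $k$. For $0\leq r<e$, the map $L^{(r+ea)}$ acts on each weight space of (\ref{eq:donkin}) as a nonzero multiple of $L^{(r)}\otimes f^{(a)}$, where $f^{(a)}$ is the divided lowering operator of $T(k)$. Also $L^{(r)}$ does not kill the top vector of ${\rm St}$. When $e=1$, the module (\ref{eq:donkin}) is just $T(k)$. The weight multiplicities of $T(k)$ are the coefficients of $T_k(z)$, by the tensor product formula in \cite[Section~2]{Don1}.

\begin{proposition}\label{prop:P}
Let $I=[i,j]$ be admissible. Then $P^+(i,j)\cong P^-(i,j)$. In this lattice, denoted $P_I$, the multiplicity of $\theta_h$ is the coefficient of $z^h$ in $d_I(z)$.
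\end{proposition}

\begin{proof}
The case $i=j$ is clear, so assume $i+j$ is a wall. Write $j-i=ek+r$ with $0\leq r<e$, and put $m=ek+e-1$. Lifting an idempotent of the Hecke algebra, we get a graded summand of the $A$-lattice $\Lambda(j-m,j)$ whose reduction is (\ref{eq:donkin}).

Let $P$ be the summand of this lattice belonging to the eigenvalues congruent to $\theta_j$ modulo $\ell$. By (\ref{eq:diff}) these are the $\theta_h$ with $h\equiv j$ or $h\equiv j-r\pmod e$. In (\ref{eq:donkin}), each residue class of degrees carries one copy of $T(k)$. So the eigenvalue multiplicities of $P$ are given by $d_I$.

We show that $P$ is indecomposable. Let $\Phi$ be an idempotent endomorphism of $P$, extended by zero to $\Lambda(j-m,j)$. Reduce the maps $\Phi_h$ modulo $\ell$. For $h\equiv j\pmod e$ and $a\geq0$, the integer $2h-r-ea$ is a wall. So by Lemma \ref{lem:screen} these maps intertwine $L^{(r+ea)}$.

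The map $L^{(r)}$ identifies the copy of $T(k)$ in the class $j$ with the copy in the class $j-r$. Therefore the $\Phi_h$ define a single idempotent of $T(k)$, which preserves weights and commutes with every $f^{(a)}$. It is an endomorphism for a Borel subgroup, and hence for ${\rm SL}_2$ \cite[II.4.7]{Jan}. So it is $0$ or $1$. Comparing ranks, $\Phi$ is $0$ or $1$ on $P$.

Thus $P\cong P^+(j-m,j)$. None of the $e-1-r$ integers immediately below $i+j$ is a wall, so $P\cong P^+(i,j)$ by (\ref{eq:move}). Since $\theta_i$ occurs in $P$, also $P\cong P^-(i,j)$.
\end{proof}

The lowest and highest terms of $d_I$ determine $I$, so the $P_I$ are pairwise nonisomorphic.

\section{The standard idempotents}

We first describe some characters of unipotent subgroups. Let $v,v'$ be a hyperbolic pair. Put $W=\sp{v,v'}^\perp$ and $N_v=N_{\sp v}$. Each $g\in N_v$ sends $v'$ into $v'+y(g)+\sp v$ for a unique $y(g)\in W$. It adds to $z\in W$ a multiple of $v$, and this multiple is zero exactly when $z\perp y(g)$. The homomorphism $y:N_v\to W$ is onto. Its kernel $Z_v$ consists of transvections, and is trivial in the orthogonal types.

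Fix a nontrivial additive character $\chi$ of $\mathbb F_b$. The characters of $N_v/Z_v$ are $\psi_w(g)=\chi((y(g),w))$ for $w\in W$, where $(\,,\,)$ is the bilinear or Hermitian form of $U$.

The group $N_v$ fixes each generator containing $v$. Its other orbits are represented by the generators $\sp{v'}+x_0$, with $x_0$ a generator of $W$, and $y$ maps the stabilizer of this representative onto $x_0$. We obtain the following.

\begin{lemma}\label{lem:psi}
Let $w\neq0$. The $\psi_w$-eigenfunctions on $X$ vanish at the generators containing $v$. Restriction to the generators $\sp{v'}+x_0$ identifies them with the functions on the set $X''$ of generators $x_0$ of $W$ orthogonal to $w$.
\end{lemma}

Suppose $w$ is not isotropic and $X''\neq\varnothing$. Then $U$ has type $B_n$, $^2D_{n+1}$ or $^2A_{2n}$. The set $X''$ consists of the generators of $W''=W\cap w^\perp$, which has type $D_{n-1}$, $B_{n-1}$ or $^2A_{2n-3}$, respectively. For isotropic $S\subseteq W''$, let $N''_S$ be the stabilizer of $w$ in the unipotent radical attached to $S$ in $W$. It acts on $W''$ as the unipotent radical attached to $S$.

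In the symplectic and unitary types, the groups $Z_v$ with $v$ in a generator $x$ generate an abelian group $Z_x$. Its characters correspond to the quadratic forms on $x$ in the symplectic case, and to the Hermitian forms on $x$ in the unitary case. A character is trivial on $Z_v$ exactly when its form vanishes at $v$.

\begin{definition}
Suppose $U$ has Witt index $t\leq\tau$. Define $\varphi_t=\ep(Q,\psi)$ as follows.
\begin{enumerate}
\item[(i)] For $t=0$ take $Q=1$.
\item[(ii)] For $t=1$ take $Q=N_v$ with a nontrivial linear character.
\item[(iii)] For $t=2$ in type $C$, take $Q=Z_x=N_x$ with the character of an anisotropic form.
\item[(iv)] For $t=2$ in the other two types, take $Q=N_vN''_S$ with $w$ nonisotropic and $\dim S=1$. Let $\psi$ equal $\psi_w$ on $N_v$ and be nontrivial on $N''_S$.
\end{enumerate}
\end{definition}

In each case all choices of $(Q,\psi)$ are conjugate under similarities. In (iii) this is the uniqueness of the anisotropic binary form. In (ii) the stabilizer of $\sp v$ is transitive on the nontrivial linear characters. In (iv) it is transitive on the $\psi_w$ with $w$ nonisotropic, and then a torus of $W''$ is transitive on the nontrivial characters of $N''_S$.

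\begin{lemma}\label{lem:ut}
In Witt index $t$ we have $\varphi_t\cO X=\cO u_t$, where $u_t$ is supported on one $Q$-orbit and its nonzero values are roots of unity. The vector $u_t$ lies in the $t$th eigenspace.
\end{lemma}

\begin{proof}
In (ii) and (iii) there is one regular orbit, and every other vertex is fixed by an element outside $\ker\psi$. In (iv) use Lemma \ref{lem:psi} and then (ii) for $W''$.

For the last assertion we must show that $u_t$ is orthogonal to $\widehat Y$ whenever $\dim Y=t-1$. It suffices to find an element of $Q$ outside $\ker\psi$ that fixes $Y$. This is clear in (ii). In (iii) use $Z_v$ with $0\neq v\in x\cap Y^\perp$. In (iv), if $Y\subseteq v^\perp$, use $g\in N_v$ with $y(g)\perp Y$ and $\psi_w(g)\neq1$; it exists because $w$ is not isotropic. Otherwise $Y$ is $N_v$-conjugate to $\sp{v'}$, which is fixed by $N''_S$.
\end{proof}

We return to an arbitrary Witt index $n$.

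\begin{definition}
Let $0\leq t\leq\min(\tau,n)$, and let $R$ be isotropic of dimension $n-t$. A \emph{standard idempotent} is an element
\[
\ep=\ep(N_R)\,\varphi_t\,\ep(N,\psi_\mu),
\]
where $\varphi_t$ is formed for $R^\perp/R$ and $N\subseteq\GL(R)$. We say that $\ep$ has \emph{shape} $(t,m)$ if $\mu$ has $m$ parts equal to $1$.
\end{definition}

Omitting the factors $\xi$, we write the basis of $\ep\cO X$ as $u_t\otimes\ket{a_1\cdots a_m}$. By Lemmas \ref{lem:model}, \ref{lem:gl} and \ref{lem:ut},
\begin{equation}\label{eq:std}
\ep\cO X\cong\Lambda(t+a,n-a),\qquad\mbox{where } m=n-t-2a.
\end{equation}

\section{A diagram basis}

Besides cups and caps, we need three maps that involve $u_t$.

\begin{lemma}\label{lem:local}
Let $U$ have Witt index $t+1$, where $t\leq\tau$. Elements of $\cO G$ induce the following maps, where $*$ denotes an element of $\cO$, and where $t<\tau$ in {\rm (ii)} and {\rm (iii)}.
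\begin{enumerate}
\item[\rm(i)] An endomorphism of $u_t\otimes(\cO\ket0+\cO\ket1)$ with $u_t\otimes\ket0\mapsto u_t\otimes\ket1$.
\item[\rm(ii)] $u_{t+1}\mapsto u_t\otimes(\ket1+*\ket0)$.
\item[\rm(iii)] $u_t\otimes\ket0\mapsto u_{t+1}$ and $u_t\otimes\ket1\mapsto *\,u_{t+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $R=\sp v$ and $\ep=\ep(N_R)\varphi_t$. The $\ket1$-component of $\ep f$ is found by restricting $f$ to the generators containing $v$ and applying $\varphi_t$.

(i) Let $g$ interchange $\sp v$ and $\sp{v'}$ and fix $W$ pointwise. The restriction of $g(u_t\otimes\ket0)$ is $u_t$. So $\ep g\ep$ minus a suitable multiple of $\ep$ is as required.

(ii) We need $g\in G$ such that, modulo $\ell$, the restriction of $gu_{t+1}$ is not killed by $\varphi_t$. For $t=0$ use transitivity. Let $t=1$. The function $u_2$ is nonconstant modulo $\ell$, and $\Gamma$ is connected. So $u_2$ is nonconstant on the generators through some point, and we move this point to $\sp v$. In Witt index one the unipotent radicals generate a transitive group. Hence one of them does not fix the restriction. A nontrivial linear character of that radical then occurs in the restriction, provided the radical is abelian. This settles the types $C$ and $^2D$.

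In type $^2A_4$, restrict $u_2$ to the generators through the point $\sp{v'}$ used in its definition. The restriction is a function on the Hermitian unital, supported on $q$ points of one block. Choose a point $\sp z$ of the unital off that block. The group $Z_z$ has $q^2$ orbits on the remaining points, and each meets the block at most once. So the $Z_z$-average of the restriction is nonconstant on these orbits modulo $\ell$. Again a nontrivial linear character of $N_z$ occurs. In all cases we finish by conjugating this character to the one defining $\varphi_1$.

(iii) Apply (ii) to the inverse characters and transpose. This gives a map with $u_t\otimes\ket1\mapsto u_{t+1}$, up to a unit. Compose it with the map in (i).
\end{proof}

By Lemma \ref{lem:hc}, in any Witt index the algebra $\cA$ induces these maps, as well as cups and caps, tensored with the identity on the remaining factors. We call all of these the \emph{local maps}.

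Let $\ep,\ep'$ be standard idempotents of shapes $(t,m)$ and $(t',m')$. List $m$ output points from first to last, followed by $m'$ input points from last to first. A \emph{diagram} is a noncrossing partial matching of this list, with no unmatched point under an arc, and with at least $|t-t'|$ unmatched points.

\begin{proposition}\label{prop:basis}
We have $\ep\cA\ep'=\ep\cE\ep'$. This module has a basis indexed by the diagrams and consisting of products of local maps.
\end{proposition}

\begin{proof}
By (\ref{eq:std}) and Vandermonde's identity, $\ep\cE\ep'$ has rank
\[
\binom{m+m'}{(m+m'+t-t')/2}.
\]
By the ballot formula this is also the number of diagrams. So it suffices to attach to the diagrams products of local maps that are linearly independent modulo $\ell$.

Grade words by their number of letters $1$. The \emph{leading part} of a local map is its homogeneous component of highest degree. We say that a leading part \emph{absorbs} if it deletes an initial $0$ and kills the words starting with $1$. We say that it \emph{emits} if it prefixes a $1$. Unit factors are allowed in both cases. The maps of Lemma \ref{lem:local} give the following moves.
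\begin{center}
\begin{tabular}{l|c|l}
move & change in $t$ & realization\\ \hline
absorb & $+1$ & (iii)\\
absorb & $-1$ & (ii), then a cap\\
emit & $-1$ & (ii)\\
emit & $+1$ & a cup, then (iii)\\
absorb twice & $0$ & (i), then a cap\\
absorb, then emit & $0$ & (i)\\
emit twice & $0$ & a cup, then (i)
\end{tabular}
\end{center}

Take a diagram with $d'$ unmatched inputs and $d$ unmatched outputs. First apply a cap for each arc joining two inputs. The unmatched inputs now come first. Absorb $d'$ times and then emit $d$ times. Use $|t-t'|$ single moves to pass from $t'$ to $t$, and group the remaining steps in consecutive pairs. This is possible because $d+d'\geq|t-t'|$ and both sides have the same parity. Finally apply a cup for each arc joining two outputs.

Along the way the sum of the two entries of the shape first weakly decreases and then weakly increases, in steps of $0$ or $2$. So it never exceeds $n$, and all intermediate standard idempotents exist. The parts $2$ are moved as needed, as in Section 4.

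Index the matrix entries of the resulting map by words on the list of $m+m'$ points, interchanging $0$ and $1$ on the inputs. Call a word \emph{compatible} with the diagram if each unmatched point has the letter $1$ and each arc joins different letters. By construction, the entry at a compatible word is a unit, and every other word with a nonzero entry has fewer letters $1$.

The lexicographically least compatible word has $0$ at the start of each arc. It determines the diagram, by matching brackets. Now suppose there is a linear relation modulo $\ell$. Among the diagrams that occur, take those with the most unmatched points, and among these take the one whose least compatible word comes first. It alone contributes at that word, a contradiction.
\end{proof}

\begin{corollary}\label{cor:summands}
For $t\leq\min(\tau,n)$, the indecomposable summands of $\cL(t,n)$ are the $P_I$ with $I\in\cI_t$. Equivalently, these are the indecomposable summands of the lattices {\rm(\ref{eq:std})} for this $t$.
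\end{corollary}

\begin{proof}
The two statements are equivalent by Lemma \ref{lem:gl}(iii). Let $\Lambda(i,j)=\ep\cO X$ with $\ep$ of shape $(t,m)$ and $m\geq2$. In the basis of $\ep\cE\ep$, every element but two factors through shape $(t,m-2)$, that is, through $\Lambda(i+1,j-1)$. The two exceptions are the identity diagram and the map in Lemma \ref{lem:local}(i).

Endomorphisms act on the eigenvectors for $\theta_i$ and $\theta_j$ through an algebra of rank two. So the two exceptional basis elements act independently there. Hence an idempotent that kills both eigenvectors factors through a direct sum of copies of $\Lambda(i+1,j-1)$.

By induction on $m$, the summands in question are the $P^\pm(i,j)$ with $i+j=n+t$ and $t\leq i\leq j$. Apply (\ref{eq:move}) until the interval becomes admissible. The intervals reached are exactly those of $\cI_t$, and Proposition \ref{prop:P} applies.
\end{proof}

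\section{Cuspidal composition factors}

Call a module \emph{cuspidal} if it has no nonzero $N_S$-fixed vector for any isotropic $S\neq0$. In the next two lemmas $C$ is a cuspidal subquotient of $\K X$, and $C_w=\ep(N_v,\psi_w)C$.

\begin{lemma}\label{lem:iso}
If $w$ is isotropic, then $C_w=0$.
\end{lemma}

\begin{proof}
This is clear for $w=0$. Otherwise put $S=\sp{v,w}$. The group $N_v$ acts trivially on $S^\perp/S$. It acts on $S$ through a root group of $\GL(S)$, and $\psi_w$ is a nontrivial character of that root group. By Lemma \ref{lem:hc}, the $\psi_w$-eigenspace of $(\K X)^{N_S}$ has dimension $|X_S|$. By Lemma \ref{lem:psi}, so does that of $\K X$. Hence every $\psi_w$-eigenvector is fixed by $N_S$.
\end{proof}

\begin{lemma}\label{lem:exchange}
If $w$ is not isotropic, then $C_w$ is a cuspidal subquotient of $\K X''$ for the isometry group of $W''$.
\end{lemma}

\begin{proof}
It is a subquotient by Lemma \ref{lem:psi}. Let $0\neq S\subseteq W''$ be isotropic, and put
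\[
\eta=\ep(N_v,\psi_w)\,\ep(N''_S),\qquad\eta'=\ep(N_S)\,\ep(\overline N_v,\psi_w),
\]
where $\overline N_v$ is the group $N_v$ formed in $S^\perp/S$. We know that $\eta'C=0$, and we must show that $\eta C=0$.

By Lemmas \ref{lem:hc} and \ref{lem:psi}, restriction to the generators $x=\sp{v'}+x_0$ identifies both $\eta\K X$ and $\eta'\K X$ with the $N''_S$-invariant functions on $X''$. Let $f\in\eta'\K X$ and $g\in N_v$.

Suppose $y(g)\perp x_0\cap S$. Then $y(g)\in(S^\perp\cap W)+x_0$, because $S\cap x_0^\perp=S\cap x_0$. So $g=g_1g_2$ with $g_1,g_2\in N_v$, $y(g_1)\perp S$ and $g_2x=x$. It follows that $f(gx)=\psi_w(g)^{-1}f(x)$.

Otherwise $g$ sends some $z\in x_0\cap S$ to $z+\lambda v$ with $\lambda\neq0$. Then $\pi_S(gx)$ contains $v$, so $f(gx)=0$.

Since $f$ is fixed by $N''_S$, averaging over $N_v$ gives
\[
(\eta f)(x)=b^{-\dim(x_0\cap S)}f(x).
\]
So $\eta:\eta'\K X\to\eta\K X$ is bijective. Replacing $w$ by $-w$ and transposing shows that $\eta':\eta\K X\to\eta'\K X$ is bijective. Thus $\eta\eta'\eta$ is invertible on $\eta\K X$, and hence on $\eta C$. This gives $\eta C=0$.
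\end{proof}

We quote the following facts about the permutation module of type $^2A_2(q)$, that is, the module on the $q^3+1$ points of the Hermitian unital.

\begin{lemma}[\cite{Geck,Hiss,Mor,OW}]\label{lem:unital}
If $\ell\nmid q+1$, this module has just one nontrivial composition factor, and that factor has nonzero $Z_v$-fixed vectors. If $\ell\mid q+1$, then up to isomorphism exactly one composition factor $\sigma$ has no nonzero $Z_v$-fixed vector. It has dimension $q^2-q$, and its multiplicity is the number $\nu$ of Theorem \ref{thm:exc}.
\end{lemma}

\begin{proposition}\label{prop:cusp}
Let $C$ be a cuspidal composition factor of the $\K G$-module $\K X$. Then $n\leq\tau$. Moreover $\varphi_nC\neq0$, unless $\ell$ is exceptional, $n=1$ and $C\cong\sigma$.
\end{proposition}

\begin{proof}
By Clifford's theorem, if $\K X$ has a cuspidal composition factor for the isometry group, then it has one for $G$. So each bound proved below may be applied to $C_w$.

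In the types $D_n$, $C_n$ and $^2A_{2n-1}$, only isotropic $w$ occur in $\K X$. So $C^{Z_v}=0$ by Lemma \ref{lem:iso}. In type $D_n$ this is impossible for $n\geq1$. In the other two types, every character of $Z_x$ occurring in $C$ is anisotropic. This gives $n\leq2$ and $n\leq1$ respectively, and $\varphi_nC\neq0$.

In type $C_2$ we claim further that $\ell=2$. Otherwise $\theta_1-\theta_2=2b$ is a unit. The maps (ii) and (iii) of Lemma \ref{lem:local}, for $t=1$, are a right and a left $\theta_2$-eigenvector of a $2\times2$ matrix. Its eigenvalues are distinct modulo $\ell$, so the composite of the two maps is a unit multiple of $\varphi_2$. Then $\varphi_2$ lies in the ideal of $\cA$ generated by $\ep(N_v)$, and kills $C$. This proves the claim. In particular, type $B_n$ with $b$ even has no cuspidal factor for $n\geq2$.

In the types $B_n$ and $^2D_{n+1}$ we have $Z_v=1$, so $C_w\neq0$ for some nonisotropic $w$. By Lemma \ref{lem:exchange}, the bound for $D_{n-1}$ gives $n\leq1$ in type $B_n$. The bound for $B_{n-1}$ then gives $n\leq2$ in type $^2D_{n+1}$. When $n=2$, the cuspidal module $C_w$ contains a nontrivial character of $N''_S$. In all these cases $\varphi_nC\neq0$.

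In type $^2A_{2n}$ the same argument applies if $C^{Z_v}\neq0$. If $C^{Z_v}=0$, the characters of $Z_x$ occurring in $C$ are anisotropic. So $n=1$, and Lemma \ref{lem:unital} applies.
\end{proof}

\begin{corollary}\label{cor:full}
Let $M$ be a composition factor of $\K X$ killed by every standard idempotent. Then $\ell$ is exceptional, and $\sigma$ is a composition factor of $M^{N_R}$ for $\dim R=n-1$.
\end{corollary}

\begin{proof}
Choose an isotropic $R$, possibly zero, of maximal dimension such that $M^{N_R}\neq0$. Put $t=n-\dim R$. By maximality and Lemma \ref{lem:hc}, the $G_R$-composition factors of $M^{N_R}$ are cuspidal factors of $\K X_R$. So $t\leq\tau$.

The $\GL(R)$-module $\varphi_tM^{N_R}$ is a subquotient of $\K\Sub(R)$. If it were nonzero, then by Lemma \ref{lem:gl}(ii) some standard idempotent would not kill $M$. So it is zero, and Proposition \ref{prop:cusp} gives the result.
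\end{proof}

\section{The duality and the decomposition numbers}

Let $J$ be the two-sided ideal of $\cA$ generated by the standard idempotents. Proposition \ref{prop:basis} gives
\begin{equation}\label{eq:J}
J\cE J\subseteq\cA.
\end{equation}
Each primitive idempotent $\pi\in\cA$ acts nontrivially on $\cO X$, and hence on $\K X$. So the simple $\cA$-modules are exactly the composition factors of $\K X$. If $\pi$ belongs to the simple module $M$, then $[V_j:M]$ is the multiplicity of $\theta_j$ in the $A$-lattice $\pi\cO X$.

\begin{proof}[Proof of Theorem \ref{thm:dual} for nonexceptional $\ell$]
By Corollary \ref{cor:full} no simple $\cA$-module is killed by $J$, so $J=\cA$. By (\ref{eq:J}), $\cA=\cE$. The equality descends to $\Z_{(\ell)}$, over which $\cO$ is faithfully flat. Letting $\ell$ vary gives the statement over $\Z[1/p]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
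The simple modules not killed by $J$ belong to the primitive summands of the standard idempotents. By Proposition \ref{prop:basis}, such a summand is primitive in $\cA$ exactly when its image is an indecomposable $A$-lattice. For the same reason, two of them belong to the same simple module exactly when their images are isomorphic.

By Corollary \ref{cor:summands} these images are the $P_I$ with $I\in\cI$. Proposition \ref{prop:P} gives the multiplicities. For nonexceptional $\ell$ there are no other simple modules, by Corollary \ref{cor:full}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lat}]
Choose one standard idempotent $\ep$ for each pair $(t,\mu)$. Since $J=\cA$, Morita theory identifies the submodules of $\K X$ with the families of subspaces of the spaces $\ep\K X$ that are stable under all $\ep\cA\ep'$. By Proposition \ref{prop:basis}, this means stable under the local maps.

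Modulo $\ell$, cups and caps depend only on the residue of $b$. In the setting of Lemma \ref{lem:local}, consider the matrix of $A$ on the basis $u_t\otimes\ket0$, $u_t\otimes\ket1$. By the proof of Lemma \ref{lem:model}, its entries are integer polynomials in $b$ and $s$, and it is nonscalar modulo $\ell$. The map (i) is also nonscalar and commutes with this matrix, so the two generate the same algebra. The maps (ii) and (iii) are its right and left $\theta_{t+1}$-eigenvectors, which are unique up to scalars. So the stable families depend only on the stated data.
\end{proof}

\section{The exceptional case}

In this section $\ell$ is exceptional. Then every integer is a wall, so $\cI_t$ consists of the intervals $[i,j]\subseteq[t,n]$ with $i+j=n+t$. In particular $\cI_0,\cI_1,\cI_2$ are disjoint.

Every unitary similarity is a scalar multiple of an isometry, so we may work with isometries. Let $R$ be isotropic of dimension $n-1$, and write $R^\perp=R\oplus U_1$. Let $G_1$ be the isometry group of $U_1$. Put $\ep=\ep(N_R)$.

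Let $\mathcal B$ be the centralizer of $G_1$ in $\ep\cA\ep$. Let $\mathcal N$ be the ideal of $\ep\cA\ep$ generated by the idempotents $\ep\,\ep(N_v)$, where $N_v\subseteq G_1$ and $v\in U_1$ is nonzero and isotropic.

\begin{lemma}\label{lem:mackey}
We have $\ep\cA\ep=\cO G_1\cdot\mathcal B+\mathcal N$.
\end{lemma}

\begin{proof}
Consider $\ep g\ep=\ep\,\ep(N_{R'})\,g$, where $R'=gR$.

First suppose $R'\cap R^\perp\not\subseteq R$. Then $R'\cap R^\perp$ projects onto an isotropic point $\sp v$ of $U_1$. The image in $\GL(R)\times G_1$ of the stabilizer of $R$ in $N_{R'}$ is the unipotent radical of a parabolic subgroup \cite[Section~2.8]{Car}, and it contains $N_v$. So $\ep g\ep\in\mathcal N$.

Now suppose $R'\cap R^\perp\subseteq R$. Then the radical of $R+R'$ is $R\cap R'$. A complement to it in $(R+R')^\perp$ is a complement both to $R$ in $R^\perp$ and to $R'$ in $R'^\perp$. The group $N_R$ is transitive on the complements to $R$ in $R^\perp$. So after multiplying $g$ on both sides by elements of $N_R$, we have $gU_1=U_1$. Then $g$ is the product of an element of $G_1$ and an element centralizing $G_1$.
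\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}, and completion of Theorem \ref{thm:dual}]
Let $\pi\in\cO G_1$ be a primitive idempotent belonging to $\sigma$. The images of $\varphi_1$ and $\pi$ on $\cO X_R$ have ranks $1$ and $\nu$. Both lie in the lattice of functions with sum zero, which is absolutely irreducible in characteristic zero. On the tensor product of this lattice with $\cO\Sub(R)$, both $A$ and $\mathcal B$ therefore act through the second factor. Hence
\[
\varphi_1\ep\cO X\cong\cL(1,n),\qquad\pi\ep\cO X\cong\cL(1,n)^{\oplus\nu}.
\]
Let $\overline\cE_1$ be $\End_A\cL(1,n)$ modulo its radical. By Corollary \ref{cor:summands}, its simple components are indexed by $\cI_1$.

The image of $\ep\,\ep(N_v)$ is a summand of $\cL(0,n)$. So elements of $\mathcal N$ factor through sums of lattices $P_I$ with $I\in\cI_0$. None of these is a summand of $\cL(1,n)$. Hence $\varphi_1\mathcal N\varphi_1$ and $\pi\mathcal N\pi$ lie in the radicals of the corresponding endomorphism rings.

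By Lemma \ref{lem:gl}(ii) we have $\varphi_1\ep\in J$. So $\varphi_1\ep\cA\ep\varphi_1=\End_A\cL(1,n)$ by (\ref{eq:J}). Lemma \ref{lem:mackey} now shows that $\mathcal B$ maps onto $\overline\cE_1$.

By the same lemma, the image of $\pi\ep\cA\ep\pi$ in ${\rm Mat}_\nu(\K)\otimes\overline\cE_1$ is the tensor product of $\overline\cE_1$ with the image of the local ring $\pi\cO G_1\pi$. The kernel lies in the radical. So the classes of primitive idempotents of $\pi\ep\cA\ep\pi$ are indexed by $\cI_1$, and their images on $\cO X$ are the lattices $P_I^{\oplus\nu}$. Let $M'_I$ be the corresponding simple modules. They are pairwise nonisomorphic and have the stated multiplicities. By Corollary \ref{cor:full}, they include every composition factor other than the $M_I$.

It remains to separate the two families. Comparing lattices, $M'_I$ can be isomorphic to $M_{I'}$ only if $I'=I$ and $\nu=1$. Since $P_I$ is not a summand of $\cL(0,n)$, the ideal $\mathcal N$ kills $\ep M'_I$. By Lemma \ref{lem:mackey}, the simple $\ep\cA\ep$-module $\ep M'_I$ is then isotypic for $G_1$, of type $\sigma$. So $\varphi_1\ep$ kills $M'_I$, but it does not kill $M_I$. This proves Theorem \ref{thm:exc}.

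Finally, if $\cA=\cE$, then $M'_I$ and $M_I$ would both be the simple module attached to $P_I$. Since $\cI_1\neq\varnothing$, we conclude that $\cA\neq\cE$.
\end{proof}

\section{Dimensions and examples}

\begin{corollary}\label{cor:dim}
Suppose $\tau\leq1$ or $\ell\nmid s+b$. Then the Brauer characters of the $M_I$ are obtained from the characters of $V_0,\ldots,V_n$ by solving a unitriangular system, whose coefficients are those of the $d_I$.
\end{corollary}

\begin{proof}
If $\ell\nmid s+b$, then $n+1$ is not a wall, so $\cI_2\subseteq\cI_1$. Thus in either case $\cI\subseteq\cI_0\cup\cI_1$, and $\ell$ is not exceptional. Label $[i,j]$ by $i$ if $i+j\leq n$, and by $j$ otherwise. By Definition \ref{def:walls}, distinct members of $\cI_0\cup\cI_1$ have distinct labels. In the order $0,n,1,n-1,\ldots$, the label of $I$ is the first exponent occurring in $d_I$, and its coefficient is $1$.
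\end{proof}

The corollary omits the symplectic groups in characteristic $2$. We treat them directly.

\begin{proposition}
Let $\Gamma$ have type $C_n(b)$ and let $\ell=2$. Let $n_{t,a}$ be the number of quadratic forms on $\mathbb F_b^n$ whose nondegenerate part has Witt index $a$ and dimension $t+2a$. Then for $t=0,1,2$,
\[
\sum_{I\in\cI_t}(\dim M_I)\,d_I(z)=\sum_a n_{t,a}\sum_k\begin{bmatrix}n-t-2a\\k\end{bmatrix}_b z^{t+a+k}.
\]
These equations determine the dimensions.
\end{proposition}

\begin{proof}
Decompose $\cO X$ under the abelian group $N_x$, where $x$ is a generator. Take a character given by a form with invariants $t,a$ and radical $R$. The induced nondegenerate character of $N_{x/R}$ has an eigenvector $u\in\cO X_R$, unique up to a scalar and supported on the generators opposite to $x/R$.

The eigenvalue of the adjacency matrix on $u$ is the sum of the character over the nontrivial transvections in $N_{x/R}$. The form has $[a](b^{a+t-1}+1)$ singular points on $x/R$. So this sum is
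\[
b[a](b^{a+t-1}+1)-[t+2a]=b[a]-[t+a],
\]
and $u$ lies in the eigenspace numbered $t+a$. By Lemma \ref{lem:model}, the eigenlattice of our character of $N_x$ contains the pure sublattice $u\otimes\cO\Sub(R)\cong\cL(t+a,n-a)$.

The ranks of these sublattices add up to $\sum_{S\subseteq x}b^{\binom{\dim x/S+1}2}=|X|$. So $\cO X$ is their direct sum. The summands of $\cL(t+a,n-a)$ are indexed by members of $\cI_t$, and the sets $\cI_t$ are disjoint because every integer is a wall. Since $\cA=\cE$, the multiplicity of $P_I$ in $\cO X$ is $\dim M_I$. Comparing eigenvalue multiplicities gives the equations. They are triangular because the intervals in $\cI_t$ are nested.
\end{proof}

\begin{example}
Take $C_3(2)$ and $\ell=3$. Then $e=2$ and the walls are the odd integers. The eigenspaces have dimensions $1,35,84,15$. Theorem \ref{thm:dec} and Corollary \ref{cor:dim} give the following table.
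\begin{center}
\begin{tabular}{c|cccc}
$I$ & $[0,3]$ & $[2,3]$ & $[1,2]$ & $[2,2]$\\ \hline
$d_I$ & $1+z+z^2+z^3$ & $z^2+z^3$ & $z+z^2$ & $z^2$\\
$\dim M_I$ & $1$ & $14$ & $34$ & $35$
\end{tabular}
\end{center}
\end{example}

\begin{example}
Take $C_n(b)$ with $b$ odd, $\ell=2$ and $n=2^{w+1}-2$. The trivial module is $M_{[0,n]}$, and
\[
d_{[0,n]}=(1+z+\cdots+z^{n/2})^2.
\]
So the trivial module occurs $n/2+1$ times in $V_{n/2}$. Thus the decomposition numbers of dual polar graphs are unbounded, whereas those of the Grassmann graphs are all $0$ or $1$ \cite{James}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCV} P.-A. Bernard, N. Cramp\'e and L. Vinet. The Terwilliger algebra of symplectic dual polar graphs, the subspace lattices and $U_q(sl_2)$. {\tt arXiv:2108.13819}.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier. {\it Distance-Regular Graphs.} Springer, 1989.

\bibitem{Car} R. W. Carter. {\it Finite Groups of Lie Type: Conjugacy Classes and Complex Characters.} Wiley, 1985.

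\bibitem{CGM} A. Cox, J. Graham and P. Martin. The blob algebra in positive characteristic. {\em J. Algebra} {\bf 266} (2003), 584--635.

\bibitem{Del} P. Delsarte. Association schemes and $t$-designs in regular semilattices. {\em J. Combin. Theory Ser. A} {\bf 20} (1976), 230--243.

\bibitem{DJ} R. Dipper and G. James. The $q$-Schur algebra. {\em Proc. London Math. Soc.} {\bf 59} (1989), 23--50.

\bibitem{Don1} S. Donkin. On tilting modules for algebraic groups. {\em Math. Z.} {\bf 212} (1993), 39--60.

\bibitem{Don2} S. Donkin. {\it The $q$-Schur Algebra.} Cambridge University Press, 1998.

\bibitem{DPS} J. Du, B. Parshall and L. Scott. Quantum Weyl reciprocity and tilting modules. {\em Comm. Math. Phys.} {\bf 195} (1998), 321--352.

\bibitem{DN} O. Dudas and E. Norton. Decomposition numbers for unipotent blocks with small $\mathfrak{sl}_2$-weight in finite classical groups. {\tt arXiv:2311.16939}.

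\bibitem{Geck} M. Geck. Irreducible Brauer characters of the 3-dimensional special unitary groups in non-defining characteristic. {\em Comm. Algebra} {\bf 18} (1990), 563--584.

\bibitem{GRS} D. Ginzburg, S. Rallis and D. Soudry. {\it The Descent Map from Automorphic Representations of $GL(n)$ to Classical Groups.} World Scientific, 2011.

\bibitem{GH} J. Gruber and G. Hiss. Decomposition numbers of finite classical groups for linear primes. {\em J. Reine Angew. Math.} {\bf 485} (1997), 55--91.

\bibitem{Hiss} G. Hiss. Hermitian function fields, classical unitals, and representations of 3-dimensional unitary groups. {\em Indag. Math.} {\bf 15} (2004), 223--243.

\bibitem{James} G. D. James. {\it Representations of General Linear Groups.} Cambridge University Press, 1984.

\bibitem{Jan} J. C. Jantzen. {\it Representations of Algebraic Groups,} second edition. Amer. Math. Soc., 2003.

\bibitem{LST} J. M. Lataille, P. Sin and P. H. Tiep. The modulo 2 structure of rank 3 permutation modules for odd characteristic symplectic groups. {\em J. Algebra} {\bf 268} (2003), 463--483.

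\bibitem{LP} N. Libedinsky and D. Plaza. Blob algebra approach to modular representation theory. {\tt arXiv:1801.07200}.

\bibitem{MS} P. Martin and H. Saleur. The blob algebra and the periodic Temperley--Lieb algebra. {\em Lett. Math. Phys.} {\bf 30} (1994), 189--206.

\bibitem{Mor} B. Mortimer. The modular permutation representations of the known doubly transitive groups. {\em Proc. London Math. Soc.} {\bf 41} (1980), 1--20.

\bibitem{OW} T. Okuyama and K. Waki. Decomposition numbers of $SU(3,q^2)$. {\em J. Algebra} {\bf 255} (2002), 258--270.

\bibitem{PS} V. Pasquier and H. Saleur. Common structures between finite systems and conformal field theories through quantum groups. {\em Nuclear Phys. B} {\bf 330} (1990), 523--556.

\bibitem{ST} P. Sin and P. H. Tiep. Rank 3 permutation modules of the finite classical groups. {\em J. Algebra} {\bf 291} (2005), 551--606.

\bibitem{Tak} M. Takeuchi. The group algebra of $GL_n(F_q)$ and the $q$-Schur algebra. {\em J. Math. Soc. Japan} {\bf 48} (1996), 259--274.

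\bibitem{W} C. Worawannotai. Dual polar graphs, the quantum algebra $U_q(\mathfrak{sl}_2)$, and Leonard systems of dual $q$-Krawtchouk type. {\tt arXiv:1205.2144}.

\end{thebibliography}
\end{document}
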